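\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Miss}{\mathrm{Miss}}

\title{A Short Proof of the Deterministic Semi-Streaming\\ Lower Bound for Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how large an independent set can be found deterministically in one pass over the edges of a graph with $n$ vertices and maximum degree $\Delta$.

\smallskip
With $\Ot(n)$ bits of memory,\footnote{Throughout, $\Ot(\cdot)$ suppresses factors polylogarithmic in $n$.} randomized algorithms reach size $\frac{n}{\Delta+1}$. Ye (ICALP 2025) proved that deterministic algorithms reach only $\Ot\left(\frac{n}{\Delta^2}\right)$, and more generally only $\Ot\left(\frac{s^2}{n\Delta^2}\right)$ with $s\ge n$ bits. That proof combines a compression lemma for random graphs, a probabilistic clique-removal lemma, and a recursive partition of the vertices.

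\smallskip
We give a short, self-contained proof that uses none of these tools and rests on a single averaging argument. It also yields the stronger bound $O\left(1+\frac{s\log n}{\Delta^2}\right)$.
\end{abstract}

\section{Introduction}

An independent set in a graph $G=(V,E)$ is a set of pairwise non-adjacent vertices. We consider the task of finding a large one in the semi-streaming model of~\cite{FKMSZ05}, where the edges arrive one at a time and the algorithm has $\Ot(n)$ bits of memory for $n=|V|$.

The most familiar versions of this task are out of reach in a single pass. Maximum independent sets are hard to approximate~\cite{HSSW12}, and maximal independent sets take $\Theta(\log\log n)$ passes~\cite{ACGMW15,AKNS24}. A more modest target is $\frac{n}{\Delta+1}$, the size that the greedy algorithm guarantees when all degrees are at most $\Delta$. Randomization attains this target. Keeping the vertices that precede all their neighbors in a random order achieves it in expectation, and the coloring algorithm of~\cite{ACK19} achieves it with high probability.

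A deterministic algorithm can fix about $\frac n\Delta$ vertices, record the edges among them, and run the greedy algorithm on this subgraph, which gives about $\frac{n}{\Delta^2}$ vertices. Ye~\cite{Ye25} showed that this is essentially the best possible. Precisely, \cite[Theorem~1]{Ye25} states that there are constants $\eta,\eta_0>0$ such that, whenever
\begin{equation}\label{eq:range}
\eta<n\le s \qquad\text{and}\qquad \max\left\{\eta_0\,\frac{s\ln n}{n},\ \eta_0\ln^2 n\right\}<\Delta<\sqrt n,
\end{equation}
no deterministic algorithm with $s$ bits can guarantee more than $\Ot\left(\frac{s}{\Delta^2}\cdot\frac sn\right)$ vertices. The proof is considerably more involved than the algorithm it matches, which suggests a question:

\begin{quote}
\centering
\emph{Is there an elementary reason why deterministic algorithms stop at $\frac{n}{\Delta^2}$?}
\end{quote}

\subsection{Our Contributions}

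We answer this question with a short counting proof of the following statement.

\begin{mdframed}[backgroundcolor=gray!15,hidealllines=true]
\begin{result}\label{res:main}
On $n$-vertex graphs with a known degree bound $\Delta\ge3$, a deterministic single-pass algorithm with $s$ bits of memory cannot guarantee an independent set larger than $O\left(1+\frac{s\log n}{\Delta^2}\right)$.
\end{result}
\end{mdframed}

This implies Ye's theorem and does not need the restrictions~\eqref{eq:range}. It improves the explicit bound $O\left(\frac{s^2\log^4 n}{n\Delta^2}\right)$ in the arXiv version of~\cite{Ye25} by a factor of $\frac sn\log^3 n$. The linear dependence on $s$ is correct for $s\le n\Delta$: recording the edges among $\Theta\left(\frac{s}{\Delta\log n}\right)$ fixed vertices gives an independent set of size $\Omega\left(\frac{s}{\Delta^2\log n}\right)$.

\subsection{Our Techniques}

We use the missing graph of Assadi, Chen, and Sun~\cite{ACS22}, as Ye does. Informally, it consists of the pairs that the algorithm can be certain have not arrived. Every pair of vertices in the output must be of this kind.

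Ye's adversary plays a multi-party communication game. In each round, it cuts the remaining vertices into blocks and applies the compression lemma of~\cite{ACS22} to a random graph inside the blocks. It then separates the vertices by their degree in the missing graph. Those of low degree are handled by a probabilistic clique-removal lemma. The others pass to the next round, where the block size is chosen anew.

Our adversary instead bounds the \emph{total number} of edges it sends. It picks edges greedily, one at a time, and stops using a vertex once its degree reaches $\lfloor\Delta/3\rfloor$. We show that $s$ edges suffice to halve the number of missing pairs among the vertices still in use, so after $O(s\log n)$ edges no such pair is left. The algorithm can then output only one of those vertices. Since the stream is short, just $O\left(\frac{s\log n}{\Delta}\right)$ vertices have reached the degree cap. Covering them by cliques of size about $\Delta/3$ gains the second factor of $\Delta$.

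The simplification comes from treating the two ways a pair can drop out alike. Either the algorithm loses track of the pair, or one of its endpoints reaches the cap, and the halving argument counts both as progress. We therefore never need to control degrees in the missing graph or to sample a random graph.

\subsection{Related Works}

The closest works are~\cite{Ye25} and the deterministic coloring lower bound of~\cite{ACS22}. Besides the missing graph, we take two ideas from them: shrinking that graph adaptively over several rounds, and disposing of leftover missing pairs by sending them as edges. The plan of making the input look like a union of disjoint cliques is Ye's.

If the degree cap is dropped, our halving process is essentially Stoeckl's deterministic lower bound for finding an item absent from a stream~\cite{Sto23}, with vertex pairs as the items. That bound uses logarithmically many adaptive rounds and the \textsc{avoid} problem of~\cite{CGS22}. Our rule for choosing each edge is the classical greedy rule for hitting sets~\cite{Joh74,Lov75}. What we add is the observation that this greedy process tolerates a degree cap, and that the vertices reaching the cap are few enough to be handled in one last step.

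More recently, the method of~\cite{ACS22} was extended to hypergraph coloring in~\cite{CPSS26}. Diddapur~\cite{Did26} proved deterministic lower bounds for the different problem of approximating a maximum independent set or clique. Our proof invokes no result from any of these works.

\section{Preliminaries}

\textbf{Notation.} We write $\log$ for $\log_2$. The vertex set $V$ has size $n$, and a \emph{pair} is a two-element subset of $V$. A \emph{stream} is a sequence of distinct pairs, called its edges, and $xy$ is the concatenation of $x$ and $y$. The prefixes of $x$ include the empty stream and $x$ itself. Given $\Delta\ge 3$, we set
\[
d:=\lfloor \Delta/3\rfloor\ \ge\ \Delta/5 .
\]
A stream is \emph{valid} if its maximum degree is at most $\Delta$, and \emph{sparse} if its maximum degree is at most $d$.

\subsection{Deterministic Streaming Algorithms}

A deterministic algorithm with $s\ge1$ bits of memory has at most $2^s$ states and a fixed initial state. Each new state is determined by the previous state and the arriving edge, and the output is determined by the final state. These rules may depend arbitrarily on $n$ and $\Delta$. The algorithm is \emph{correct} if on every valid stream it outputs an independent set of the streamed graph.

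We fix such an algorithm and write $\Phi(x)$ for its state after reading $x$. Note that $\Phi(w)=\Phi(x)$ implies $\Phi(wy)=\Phi(xy)$.

\subsection{The Missing Graph}

The following adapts the missing graph of~\cite{ACS22} to memory states.

\begin{definition}\label{def:miss}
For a state $\phi$, let $\Miss(\phi)$ be the set of pairs that occur in no sparse stream $w$ with $\Phi(w)=\phi$. The \emph{missing graph} of a sparse stream $x$ is the set of pairs
\[
M(x):=\bigcap_{x'\text{ a prefix of }x}\Miss(\Phi(x')).
\]
A vertex is \emph{full} if it has degree $d$ in $x$. The set $A(x)$ of \emph{available} pairs consists of the pairs in $M(x)$ with no full endpoint. A \emph{move} replaces $x$ by $xe$ for some $e\in A(x)$.
\end{definition}

\begin{fact}\label{fact:basic}
Let $x$ be a sparse stream.
\begin{enumerate}
\item[(a)] $\Miss(\Phi(x))$ contains all of $M(x)$ and no edge of $x$.
\item[(b)] If $e\in A(x)$, then $xe$ is a sparse stream and $A(xe)\subseteq A(x)$.
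\end{enumerate}
\end{fact}
\begin{proof}
For (a), take $x'=x$ and $w=x$ in the definition. For (b), the pair $e$ is new by (a) and has no full endpoint, so $xe$ is a sparse stream. Moreover, $M(xe)\subseteq M(x)$ and full vertices stay full.
\end{proof}

\section{Removing Pairs from the Missing Graph}

Our one tool is the lemma below, which is also the only place where the memory bound is used.

\begin{lemma}[Halving Lemma]\label{lem:halve}
From any sparse stream $x$, at most $s$ moves suffice to reach a sparse stream $y$ with $|A(y)|\le |A(x)|/2$.
\end{lemma}
\begin{proof}
Let $m:=|A(x)|$. We start from $y=x$ and make moves for as long as $|A(y)|>m/2$. Call a state $\phi$ a \emph{candidate} if
\[
\Miss(\phi)\text{ contains no edge of }y
\qquad\text{and}\qquad
|\Miss(\phi)\cap A(y)|>m/2 .
\]
A move extends $y$ and can only shrink $A(y)$, so it never creates a candidate.

Suppose that $|A(y)|>m/2$. Then there is at least one candidate, namely $\Phi(y)$, by Fact~\ref{fact:basic}(a). Since $|A(y)|\le m$, the set $\Miss(\phi)$ of each candidate contains more than half of $A(y)$. By averaging, some $e\in A(y)$ lies in $\Miss(\phi)$ for more than half of the candidates $\phi$. We append $e$ to $y$, and all of these states cease to be candidates.

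There are at most $2^s$ candidates at the start, so none would be left after $s$ moves. As a candidate exists whenever $|A(y)|>m/2$, the process stops within $s$ moves.
\end{proof}

\section{A Space Lower Bound for Independent Set}

We now build a stream after which $V$ splits into few parts, such that the algorithm cannot safely output two vertices from the same part.

\subsection{The Adversary}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\Delta\ge3$, and $s\ge1$ be integers. For every correct deterministic algorithm with $s$ bits of memory, there is a valid stream on which its output has size at most
\[
2+\frac{100\,s\log n}{\Delta^2}.
\]
\end{theorem}

This is the precise form of Result~\ref{res:main}. In the range~\eqref{eq:range}, with $\eta=e^2$ and $\eta_0=128$ as in~\cite{Ye25}, we have $\Delta\ge3$ and $s\ge n>\Delta^2$. The bound is then at most $102\log n\cdot\frac{s}{\Delta^2}\cdot\frac sn$, so Ye's theorem follows in full. For $s=\Ot(n)$, it is $\Ot\left(\frac n{\Delta^2}\right)$.

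\begin{mdframed}
\textbf{The adversary.}
\begin{enumerate}
\item Starting from the empty stream, apply Lemma~\ref{lem:halve} $k:=\lfloor 2\log n\rfloor$ times in succession. Let $x$ be the resulting sparse stream.
\item Let $Q$ be the set of full vertices of $x$. Split $Q$ into $\lceil |Q|/d\rceil$ \emph{groups} of size at most $d$.
\item Let $r$ list, in any order, the pairs of $M(x)$ that lie inside a group. Send $z:=xr$.
\end{enumerate}
\end{mdframed}

The sequence $z$ is a valid stream. It repeats no edge by Fact~\ref{fact:basic}(a), and its maximum degree is at most $2d$ because $x$ and $r$ are both sparse. We next record what the first step achieves.

\begin{lemma}\label{lem:end}
We have $A(x)=\emptyset$ and $|Q|\le \frac{4s\log n}{d}$.
\end{lemma}
\begin{proof}
Since $2^k>n^2/2$, we get $|A(x)|\le\binom n2/2^k<1$. The stream $x$ has at most $sk\le 2s\log n$ edges, so summing degrees gives $d\,|Q|\le 4s\log n$.
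\end{proof}

By a \emph{part}, we mean either a group or the set $V\setminus Q$. From the algorithm's point of view, any pair inside a part might be an edge.

\begin{lemma}\label{lem:break}
For every pair $e$ inside a part, there is a valid stream $z'$ that contains $e$ and satisfies $\Phi(z')=\Phi(z)$.
\end{lemma}
\begin{proof}
Suppose first that $e\in M(x)$. Since $A(x)=\emptyset$, the pair $e$ has a full endpoint, so its part is a group. Hence $e$ occurs in $r$, and we take $z'=z$.

Otherwise, $e\notin\Miss(\Phi(x'))$ for some prefix $x'$ of $x$. This means that some sparse stream $w$ contains $e$ and has $\Phi(w)=\Phi(x')$. Write $z=x'y$ and take $z':=wy$, so that $\Phi(z')=\Phi(z)$.

It remains to check that $z'$ is valid. Each edge of $y$ was chosen from $M(x'')$ for some $x''$ that has $x'$ as a prefix. It therefore belongs to $\Miss(\Phi(x'))$ and cannot occur in $w$. Thus $z'$ repeats no edge, and its maximum degree is at most $d+2d\le\Delta$.
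\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the output on $z$. If $I$ contained a pair $e$ inside a part, then the algorithm would also output $I$ on the stream $z'$ of Lemma~\ref{lem:break}, where $e$ is an edge. This contradicts correctness. So $I$ has at most one vertex in each part, and by Lemma~\ref{lem:end} and $d\ge\Delta/5$,
\[
|I|\ \le\ 1+\left\lceil\frac{|Q|}{d}\right\rceil\ \le\ 2+\frac{4s\log n}{d^2}\ \le\ 2+\frac{100\,s\log n}{\Delta^2}. \qedhere
\]
\end{proof}

\begin{remark}
As in~\cite{Ye25}, we have treated $\Delta$ as an upper bound on the degrees. If the maximum degree is promised to equal $\Delta$ and $n\ge\Delta+3$, first send a clique on $\Delta+1$ vertices and then apply Theorem~\ref{thm:main} to the remaining vertices. This adds at most $1$ to the bound.
\end{remark}

\end{document}
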